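\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\fM}{\mathfrak M}
\newcommand{\Mbar}{\overline{\mathcal M}_{g,m}}
\newcommand{\GW}{\mathcal{GW}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\sign}{\operatorname{sign}}

\begin{document}

\title{Gromov-Witten invariants of noncompact\\ symplectic manifolds by a direct count}
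\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short construction of the rational Gromov-Witten invariants of a geometrically bounded symplectic manifold, in every genus, and prove G.~Lu's invariance theorem for them. The invariant is a weighted count of the solutions of one explicit multivalued Cauchy-Riemann equation. Nodal solutions are excluded by a dimension count. The proof uses no gluing theorem, no obstruction bundle and no Kuranishi atlas.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

Gromov-Witten invariants of closed symplectic manifolds were constructed by Ruan and Tian \cite{RT} in the semi-positive case, and by virtual techniques in general \cite{FO,LiT,Sie}. Lu treated semi-positive noncompact geometrically bounded manifolds in \cite{Lu1}. In \cite{Lu2} he removed semi-positivity by developing the virtual moduli cycles of Liu and Tian \cite{LiuT}. We give here a new and much shorter proof of the main theorem of \cite{Lu2}.

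Today one would obtain that theorem by confining the curves to a compact set and then adapting the implicit atlases of Pardon \cite{P}, or the global Kuranishi charts of Abouzaid-McLean-Smith \cite{AMS} and Hirschi-Swaminathan \cite{HS}. Each of these thickens the moduli space to a manifold, which takes a gluing theorem, and then compares different thickenings. Cieliebak and Mohnke \cite{CM} avoid gluing by means of Donaldson hypersurfaces in a closed manifold; see \cite{Ge,IP} for work in higher genus. The closest precedent for our strategy is the paper \cite{TX} of Tian and Xu on pointlike instantons. They define virtual counts without gluing, but still build an atlas of Kuranishi-type charts and perturb it inductively. We write the perturbed equation down directly.

Let $M$ be a $2n$-manifold without boundary. Denote by $\mathcal{GR}(M)$ the set of Riemannian metrics whose sectional curvature has an upper bound and whose injectivity radius has a positive lower bound. Such metrics are complete. For $\mu\in\mathcal{GR}(M)$ and a symplectic form $\omega$, let $\cJ(M,\omega,\mu)$ be the set of almost complex structures $J$ for which there are $\alpha_0,\beta_0>0$ with
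\begin{equation}\label{gb}
\omega(X,JX)\ge\alpha_0|X|_\mu^2,\qquad |\omega(X,Y)|\le\beta_0|X|_\mu|Y|_\mu .
\end{equation}
We do not require $J$ to be compatible with $\omega$. For such $J$ we call $(M,\omega,J,\mu)$ \emph{geometrically bounded}. A \emph{weak deformation} is a family $(\omega_t,J_t,\mu_t)_{t\in[0,1]}$ of such structures in which $(\omega_t,J_t)$ is smooth on $[0,1]\times M$, and in which $\alpha_0,\beta_0$ and the bounds on curvature and injectivity radius do not depend on $t$. (The definition in \cite{Lu2} puts further conditions on $\mu_t$, which we shall not need.) Let ${\rm Symp}^S_0(M,\omega)$ be the connected component of the identity in the symplectomorphism group, for the strong $C^\infty$ topology.

Fix $A\in H_2(M;\Z)$ and integers $g\ge0$, $m>0$ with $2g+m\ge3$, and put
$$d=2c_1(A)+2(3-n)(g-1)+2m .$$
Let $\kappa\in H_*(\Mbar;\Q)$, and let $\alpha_1,\dots,\alpha_m$ lie in $H^*(M;\Q)$ or $H^*_c(M;\Q)$, at least one of them in $H^*_c(M;\Q)$.

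\begin{theorem}\label{main}
For every geometrically bounded $(M,\omega,J,\mu)$, formula \eqref{def} defines a rational number $\GW^{(\omega,\mu,J)}_{A,g,m}(\kappa;\alpha_1,\dots,\alpha_m)$. It vanishes unless ${\rm codim}\,\kappa+\sum\deg\alpha_i=d$, and it has the following properties.
\begin{itemize}
\item[(i)] It is multilinear, and supersymmetric in $\alpha_1,\dots,\alpha_m$.
\item[(ii)] It does not depend on $J\in\cJ(M,\omega,\mu)$.
\item[(iii)] It is constant along weak deformations. It depends on $\mu$ only through the component of $\mu$ in $\mathcal{GR}(M)$ for the strong $C^\infty$ topology.
\item[(iv)] $\GW^{(\omega,\psi^*\mu,\psi^*J)}_{A,g,m}=\GW^{(\omega,\mu,J)}_{A,g,m}$ for all $\psi\in{\rm Symp}_0^S(M,\omega)$.
\end{itemize}
\end{theorem}

As usual, a permutation in (i) also acts on $\kappa$, by renumbering the marked points. When the holomorphic curves concerned are smooth and nondegenerate, the invariant is their ordinary count (Proposition \ref{enum}). Its relation to the cycle of \cite{Lu2} is explained in Remark \ref{compare}. The reduction and composition formulas of \cite{Lu2} are separate theorems and are not treated here.

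The proof runs as follows. Cutting a curve with local hypersurfaces identifies its domain, in finitely many ways, with fibres of finitely many families of stable curves. We call these identifications \emph{lifts}. We give the lifts distinct labels, and each label pulls back its own inhomogeneous term. A map and its lifts together form a holomorphic curve in a product, so Gromov's theorem gives compactness. The terms are independent, so the Sard-Smale theorem gives transversality on each stratum. We then average over the labellings.

The graph trick is Gromov's \cite{Gr}. The inhomogeneous terms and the dimension count for nodal curves come from \cite{RT}. Local hypersurface slices and multivalued perturbations come from \cite{FO,LiuT}. Two devices let us do without a thickening, and as far as we know they are new in this role. The first is a cut-off by a weighted energy of the graph, which is continuous under bubbling and smooth on each stratum. The second is the average over injective labellings, which is unaffected when a lift appears or disappears.

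Section 2 contains the only use of bounded geometry and states the classical facts we quote. Section 3 constructs the perturbed moduli spaces. Section 4 counts their points and proves Theorem \ref{main}.

\section{Stable maps in geometrically bounded manifolds}

\subsection{Consequences of bounded geometry}

We quote the monotonicity lemma \cite[Prop.~4.3.1]{Sik}. There are $r_0,c_0>0$, depending only on $\alpha_0,\beta_0$ and the two bounds for $\mu$, such that a nonconstant closed connected $J$-holomorphic curve has $\omega$-area at least $c_0$ in the $r_0$-ball about any of its points.

\begin{lemma}\label{confine}
Given a weak deformation and a compact set $K\subset M$, there is a compact set that contains every connected nodal $J_t$-holomorphic curve of class $A$ meeting $K$, for all $t\in[0,1]$.
\end{lemma}

\begin{proof}
A curve of $\mu_t$-diameter at least $2kr_0$ passes through the centres of $k+1$ disjoint $r_0$-balls, so $(k+1)c_0\le\max_t\omega_t(A)$. Thus the diameters are uniformly bounded. By \eqref{gb} we have $|J_tX|_{\mu_t}\le(\beta_0/\alpha_0)|X|_{\mu_t}$. Hence the metric $|X|_t^2=\omega_t(X,J_tX)$ is uniformly equivalent to $\mu_t$. It is therefore complete, and the curves lie at $|\cdot|_t$-distance less than some fixed $R$ from $K$.

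Fix $t_0$. The closed $2R$-neighbourhood of $K$ for $|\cdot|_{t_0}$ is compact, so on it $|\cdot|_t\ge\frac12|\cdot|_{t_0}$ for $t$ near $t_0$. For these $t$ it contains the curves. Finitely many such intervals cover $[0,1]$.
\end{proof}

\begin{lemma}\label{path}
Any $J_0,J_1\in\cJ(M,\omega,\mu)$ are joined by a weak deformation $(\omega,J_t,\mu)$.
\end{lemma}

\begin{proof}
We use a standard retraction onto tame structures, cf.\ \cite[\S2.5]{MS2}. The endomorphism $S_t=(1-t)J_0+tJ_1$ satisfies $\omega(X,S_tX)>0$ for $X\ne0$, so it has no real eigenvalue. Put
$$J_t=\frac1\pi\int_0^\infty\big((s-S_t)^{-1}-(s+S_t)^{-1}\big)\,ds .$$
For a nonreal number $\zeta$ in place of $S_t$ the integral is $i\sign({\rm Im}\,\zeta)$. So $J_t^2=-1$, and the path has the given endpoints. If $X=(s\mp S_t)Y\neq0$, then $\pm\omega(X,(s\mp S_t)^{-1}X)=\omega(Y,S_tY)>0$. Thus $\omega$ tames $J_t$. In $\mu$-orthonormal frames the triples $(\omega,J_0,J_1)$ satisfying \eqref{gb} with given constants form a compact set of matrices, so the taming is uniform.
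\end{proof}

\subsection{Stable curves and stable maps}

Nodal curves are compact and connected, have arithmetic genus $g$, and carry distinct smooth marked points. A component is \emph{unstable} if it is a sphere with fewer than three special points. Maps on nodal curves are continuous, and smooth on the normalization. A map is \emph{stable} if it is nonconstant on every unstable component. Successively contracting the unstable components on which a map is constant gives its \emph{stabilization}, which does not depend on the order of the contractions.

\medskip\noindent{\bf Kuranishi families} (\cite[Ch.~XI]{ACG}, \cite{RS}). A stable curve $C_0$ with $k$ marked points is the fibre over $0$ of a holomorphic family $\cC\to B$ of stable marked curves, with $B\subset\C^{3g-3+k}$ open and connected and $\cC$ a K\"ahler manifold, such that:
\begin{itemize}
\item[(K1)] If $\cX\to S$ is a holomorphic family of stable marked curves, any isomorphism $\cX_s\to\cC_b$ extends uniquely, for parameters near $s$, to a holomorphic map $\cX\to\cC$ taking fibres isomorphically to fibres.
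\item[(K2)] The finite group $\Aut(C_0)$ acts on the family, and each isomorphism between two fibres is induced by a unique element.
\item[(K3)] Near a node the projection has the form $(\zeta_1,\zeta_2,v)\mapsto(\zeta_1\zeta_2,v)$. The fibres with exactly $e$ nodes lie over a complex submanifold of codimension $e$.
\end{itemize}

\medskip\noindent{\bf Gromov compactness} (\cite{Gr}, \cite[Thm.~1.1]{IS}, \cite[\S\S10--11]{FO}, \cite[\S8]{RRS}). Maps $v_k$ on marked nodal curves $C_k$ \emph{converge} to a map $v$ on $C$ if the curves can be identified with fibres $\cX_{s_k}$ and $\cX_s$ of one holomorphic family of marked nodal curves, with $s_k\to s$, so that $v_k\to v$ uniformly, smoothly away from the nodes of $C$, and with no energy concentrating at those nodes.

Let $J_k\to J$ smoothly, and let a closed $2$-form $\Omega$ tame $J$ on a compact set. Then stable $J_k$-holomorphic maps into that set, of genus $g$, with $m$ marked points and bounded $\Omega$-area, subconverge to a stable $J$-holomorphic map. For fixed $J$ this convergence is that of a compact metrizable topology on their isomorphism classes.

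\begin{lemma}\label{contract}
Let $\sigma:C\to C'$ be a holomorphic surjection of marked nodal curves of genus $g$ that preserves the marked points and has connected point preimages. Then $\sigma$ is an isomorphism or contracts an unstable component.
\end{lemma}

\begin{proof}
If nothing is contracted, $\sigma$ is a holomorphic bijection, hence an isomorphism. In general $\sigma$ has degree one on the components it does not contract. So a preimage $E$ that is not a point is a connected subcurve attached at one point (over a smooth point) or at two (over a node). Since the genera agree, $E$ is a tree of spheres. It carries at most two attaching or marked points. If it has $k$ components, it therefore has at most $2k$ special points, and some component is unstable.
\end{proof}

\section{Perturbed moduli spaces}

Fix $(\omega,J)$, and compact codimension zero submanifolds with boundary $K\subset\Int W$ of $M$ such that
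\begin{equation}\label{KW}
\text{all stable $J$-holomorphic maps of class $A$ that meet $K$ lie in $\Int W$.}
\end{equation}
By Lemma \ref{confine} there is such a $W$ for every $K$. From now on a \emph{curve} is a triple $x=(C,z,u)$, where $(C,z)$ is a nodal curve with $m$ marked points, $u:C\to W$ has class $A$, and $u(z_i)\in K$ for some $i$. The stable $J$-holomorphic curves form a compact space $\fM$.

\subsection{The local construction}

Let $x_0=(C_0,z,u_0)\in\fM$. On each unstable component, $u_0$ is an immersion at a dense set of points. Choose points $y_1,\dots,y_\ell$ that make $(C_0,z,y)$ stable, and smooth functions $h_j:M\to\C$ such that $y_j$ is a nondegenerate zero of $h_j\circ u_0$. Let $\cC\to B$ be a Kuranishi family of $(C_0,z,y)$, with sections $z_i(b)$ and $y_j(b)$. Choose also:
\begin{itemize}
\item a metric on $\cC\times M$, and a smooth function $F\ge0$ on $\cC\times M$ whose zero set is the graph of $u_0:C_0\to M$;
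\item an integer $N\ge1$, and $\delta>0$ such that the ball $|b|^2\le2\delta$ lies in $B$;
\item a separable Banach space $\cV$ mapped continuously and linearly onto a dense subspace of the smooth sections of ${\rm Hom}_\R(T\cC,TM)$ over $\cC\times M$. (Take the $\ell^2$-combinations of a dense sequence of compactly supported sections, suitably rescaled.)
\end{itemize}
We call these data a \emph{chart}. A \emph{weak lift} of a curve $x$ to the chart is a holomorphic map $\sigma:C\to\cC$ such that
\begin{itemize}
\item[(L1)] $\sigma$ maps $C$ onto a fibre $\cC_b$, with connected point preimages, and $\sigma(z_i)=z_i(b)$;
\item[(L2)] for each $j$, the function $h_j\circ u$ has a zero $y_j$ with $\sigma(y_j)=y_j(b)$.
\end{itemize}
It is a \emph{lift} if it is an isomorphism onto $\cC_b$ and the zeros $y_j$ are nondegenerate. A curve with a lift is stable, since each unstable component contains some $y_j$. The \emph{size} of $\sigma$ is
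\begin{equation}\label{size}
\Phi(\sigma)=\frac1\delta\Big(|b|^2+\int_CF(\sigma,u)\,|d(\sigma,u)|^2\Big).
\end{equation}
A lift is \emph{active} if its size is less than $1$. The identity map of $C_0$ is a lift of $x_0$ of size $0$.

\begin{lemma}\label{cont}
Let $x_k\to x$ and let $\sigma$ be a lift of $x$. For large $k$ there are lifts $\sigma_k$ of $x_k$ with $\sigma_k\to\sigma$ and $\Phi(\sigma_k)\to\Phi(\sigma)$. Any weak lifts $\sigma_k'$ of $x_k$ converging uniformly to $\sigma$ equal $\sigma_k$ for large $k$.
\end{lemma}

We call $\sigma_k$ the \emph{continuation} of $\sigma$.

\begin{proof}
Near $y_j$ the function $h_j\circ u_k$ has a unique zero $y_{j,k}$. It is nondegenerate and tends to $y_j$. Let $\cX\to S$ be the family in which $x_k\to x$. The curves $(\cX_{s'},z,y')$, for $(s',y')$ near $(s,y)$, form a holomorphic family of stable curves. Extend $\sigma$ to it by (K1), and let $\sigma_k$ be the restriction to the fibre over $(s_k,y_k)$. The sizes converge because neither $u_k$ nor $\sigma_k$ concentrates energy at the nodes.

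The points that (L2) provides for $\sigma'_k$ tend to the $y_j$, so they are eventually the $y_{j,k}$. As $(C_k,z,y_k)$ is stable, Lemma \ref{contract} shows that $\sigma_k'$ is an isomorphism. By (K2), $\sigma'_k=\gamma_k\sigma_k$ for a group element $\gamma_k$. A value $\gamma$ taken infinitely often satisfies $\sigma=\gamma\sigma$, so $\gamma=1$.
\end{proof}

Let $\sigma_1,\dots,\sigma_r$ be weak lifts of $x$ to charts $\cC_1,\dots,\cC_r$, which may be repeated, and let $\eta_j$ be a section of ${\rm Hom}_\R(T\cC_j,TM)$. Write $\sigma_j^*\eta_j=\eta_j(\sigma_j,u)\circ d\sigma_j$. We consider the equation
\begin{equation}\label{CR}
\Big(du-\sum_j\sigma_j^*\eta_j\Big)^{0,1}=0,
\end{equation}
and call $(u,\sigma_1,\dots,\sigma_r)$ the \emph{graph}.

\begin{lemma}\label{compact}
Fix the charts. Let $J_k\to J'$ and $\eta_{j,k}\to\eta_j$ smoothly on compact sets, where $\omega$ tames $J'$ on $W$ and the $\eta_j$ are small. Let $x_k$ be curves with weak lifts $\sigma_{j,k}$ of size at most $2$, whose graphs are stable and solve \eqref{CR} for $(J_k,\eta_{j,k})$. Then the graphs subconverge to the stable graph of a curve $x$ with weak lifts $\sigma_j$, which solves \eqref{CR} for $(J',\eta_j)$. The sizes converge as well.
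\end{lemma}

\begin{proof}
On $M\times\prod\cC_j$, conjugate the product almost complex structure by the shear $(X,v_1,\dots,v_r)\mapsto(X-\sum\eta_jv_j,v_1,\dots,v_r)$. Equation \eqref{CR} says that the graph is holomorphic for the resulting structure. The graphs lie in a fixed compact set, since $|b|^2\le2\delta$. On that set the sum of $\omega$ and the K\"ahler forms is taming when the $\eta_j$ are small. The area of a graph is $\omega(A)$ plus the areas of $r$ fibres, which is constant. So Gromov's theorem gives a stable limit, and the sizes converge because no energy is lost.

All the conditions on a curve and on a weak lift clearly pass to the limit, except connectedness of preimages. Drop the index $j$ and let $\zeta\in\cC_b$. By (K3), $\zeta$ has arbitrarily small neighbourhoods $O$ that meet the nearby fibres in connected sets. Then $\sigma_k^{-1}(O)$ is connected, because $\sigma_k$ is a closed surjection with connected preimages. Suppose that two disjoint open sets of $\cX$ cover $\sigma^{-1}(\zeta)$ and both meet it. For small $O$ and large $k$ they also cover $\sigma_k^{-1}(O)$ and both meet it, which is impossible.
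\end{proof}

We ask two things of a chart.
\begin{itemize}
\item[(A1)] If $x$ is $J$-holomorphic, $\sigma$ is a weak lift of size at most $2$, and $(u,\sigma)$ is stable, then $\sigma$ is a lift.
\item[(A2)] Each $x\in\fM$ has at most $N$ lifts of size at most $2$.
\end{itemize}

\begin{lemma}\label{joint}
Let $x$ be $J$-holomorphic, and let $\sigma_1,\dots,\sigma_r$ be weak lifts of size at most $2$ to charts satisfying {\rm(A1)}. If the graph is stable, then $x\in\fM$ and every $\sigma_j$ is a lift.
\end{lemma}

\begin{proof}
By (A1), $\sigma_j$ descends to a lift on the stabilization of $(u,\sigma_j)$. So $u$ is stable there, and this stabilization is that of $u$ alone. The whole graph therefore factors through the stabilization of $u$. As the graph is stable, nothing is contracted.
\end{proof}

\begin{proposition}\label{chart}
Conditions {\rm(A1)} and {\rm(A2)} hold if $N=|\Aut(x_0)|$ and $\delta$ is small.
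\end{proposition}

\begin{proof}
Suppose that (A1) fails for $\delta_k\to0$, and apply Lemma \ref{compact} to counterexamples $(x_k,\sigma_k)$. In the limit the bracket in \eqref{size} vanishes. So $b=0$, and $F(\sigma,u)=0$ on every nonconstant component of the graph, hence on all of $C$. Thus $u=u_0\circ\sigma$. As the graph is stable, $\sigma$ contracts no unstable component. By Lemma \ref{contract} it is an isomorphism $x\to x_0$, hence a lift. By Lemma \ref{cont}, $\sigma_k$ is a lift for large $k$, a contradiction.

Suppose that (A2) fails for $\delta_k\to0$, and apply Lemma \ref{compact} to curves with $N+1$ distinct lifts. The limits of these are lifts by Lemma \ref{joint}, and they are distinct by Lemma \ref{cont}. As before they are isomorphisms $x\to x_0$, of which there are only $N$.
\end{proof}

\subsection{The global construction}

A finite collection $\cA$ of charts is \emph{admissible} for $J$ if each chart satisfies (A1) and (A2), and
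\begin{itemize}
\item[(A3)] each $x\in\fM$ has an active lift to some chart of $\cA$.
\end{itemize}
Having an active lift to a given chart is an open condition, by Lemma \ref{cont}. So admissible collections exist, by Proposition \ref{chart} and the compactness of $\fM$. A disjoint union of two admissible collections is admissible.

Fix such an $\cA$. Give each chart its own set of $N$ \emph{labels}, and let $L$ be the set of all labels. A \emph{perturbation} $\nu=(\nu_a)_{a\in L}$ assigns to each label an element of the space $\cV$ of its chart. Fix a smooth $\chi:[0,\infty)\to[0,1]$ that is positive exactly on $[0,1)$. Let $J_t$ be a smooth family with $J_{t_0}=J$, possibly constant.

Let $I\subset L$. A \emph{configuration} for $(t,\nu)$ with label set $I$ is a curve $x$ together with, for each $a\in I$, a weak lift $\sigma_a$ of size at most $2$ to the chart of $a$, such that the graph is stable and
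\begin{equation}\label{eq}
\Big(du-\sum_{a\in I}\chi(\Phi(\sigma_a))\,\sigma_a^*\nu_a\Big)^{0,1}=0\qquad\text{with respect to }J_t .
\end{equation}

\begin{proposition}\label{small}
There is $\varepsilon>0$ such that, if $|t-t_0|<\varepsilon$ and $\|\nu\|<\varepsilon$, the curve $x$ of every configuration has the following properties.
\begin{itemize}
\item[(a)] It lies in $\Int W$.
\item[(b)] All its weak lifts of size at most $2$ are lifts.
\item[(c)] It has at most $N$ of these to each chart.
\item[(d)] It has an active lift.
\end{itemize}
In particular $\cA$ is admissible for $J_t$ when $|t-t_0|<\varepsilon$.
\end{proposition}

\begin{proof}
Take counterexamples with $(t_k,\nu_k)\to(t_0,0)$. If (b) or (c) fails, add to the graph the offending weak lift, or $N+1$ distinct lifts to one chart, with $\eta=0$. The graph stays stable. By Lemmas \ref{compact} and \ref{joint}, a subsequence converges to some $x\in\fM$, and all the weak lifts converge to lifts of $x$. Now (a) holds for large $k$ by \eqref{KW}. By Lemma \ref{cont}, (b) holds for large $k$, while (c) follows from (A2) and (d) from (A3). This is a contradiction. The last assertion is the case $\nu=0$, $|I|\le1$.
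\end{proof}

We shrink $\varepsilon$ so that Lemma \ref{compact} applies throughout this range, and from now on $(t,\nu)$ stays in it.

\begin{corollary}\label{limits}
Let $(t_k,\nu_k)\to(t,\nu)$, and take configurations for $(t_k,\nu_k)$ with curves $x_k$ and a fixed label set $I\ne\emptyset$.
\begin{itemize}
\item[(a)] They subconverge to a configuration for $(t,\nu)$. Limits are unique up to isomorphism, and distinct lifts have distinct limits.
\item[(b)] Suppose that they converge, with $x_k\to x$. If $\rho_k$ is a lift of $x_k$ of size at most $c\le2$, then a subsequence of $\rho_k$ is the continuation of a lift of $x$ of size at most $c$.
\end{itemize}
\end{corollary}

\begin{proof}
Use Lemma \ref{compact}, Proposition \ref{small}(b) and Lemma \ref{cont}, adding $\rho_k$ to the graph with $\eta=0$ for part (b). Limits are unique because one of the $\sigma_a$ identifies all the domains with fibres of its chart, and every convergence can be read in that one family.
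\end{proof}

\subsection{Constraints and transversality}

We may assume $d\ge0$. Put
$$P=\Mbar\times W^m,\qquad Q=\Mbar\times(W\setminus\Int K)^m .$$
A curve $x$ determines a point ${\rm ev}(x)\in P$, consisting of the stabilization of $(C,z)$ and the values $u(z_i)$. The map ${\rm ev}$ is continuous under convergence. A \emph{constraint} is a continuous map
$$f:P\times\R^q\to\R^{d+q}\cup\{\infty\}=S^{d+q}$$
that equals $\infty$ on $Q\times\R^q$ and for large $|w|$, $w\in\R^q$, and that is smooth in the orbifold sense where it is finite.

Let $D=(t,\nu,f,p)$ with $p\in\R^{d+q}$. A \emph{solution} for $D$ is a configuration with $I\ne\emptyset$, together with a point $w\in\R^q$, such that
\begin{equation}\label{con}
f({\rm ev}(x),w)=p,
\end{equation}
and such that the $\sigma_a$ are distinct, have size less than $2$, and include every lift of $x$ of size at most $1$. By Proposition \ref{small}(d), some $\sigma_{a_0}$ is active. Solutions have no automorphisms, because lifts are injective. Let $Y_I$ be the space of isomorphism classes of solutions with label set $I$. We use the same notation for a smooth path $D_s$, $s\in[0,1]$, and then $s$ is part of the solution.

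\medskip\noindent{\bf Local models.} Consider a solution whose curve has $e$ nodes. If $e=0$, let $T$ be the base of a Kuranishi family of $(C,z)$, which is stable since $2g+m\ge3$. If $e>0$, identify $C$ with a fibre by $\sigma_{a_0}$, and let $T$ be the locus of fibres with $e$ nodes in the base of that chart. Shrink $T$ and trivialize the normalized family over it smoothly, keeping the special points fixed.

The unknowns are $\tau\in T$, a map $u$ of Sobolev class $H^5$ that matches at the nodes, and $w$. If $e>0$ we also impose $h_j(u(y_j))=0$ at the $\ell$ fixed points belonging to $a_0$. This has codimension $2\ell$.

As in Lemma \ref{cont}, each lift extends to a family that depends smoothly on $\tau$ and on the positions of the nondegenerate zeros $y_j$. These zeros are $C^3$ functions of $u$, by the implicit function theorem and the inclusion $H^5\subset C^3$. The size \eqref{size} is smooth in $\tau$, the $y_j$ and $u$. Hence \eqref{eq} and \eqref{con} define a $C^2$ section of a Banach bundle. No reparametrization of $u$ occurs in it, and its zeros are smooth by elliptic regularity.

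The linearization is a real Cauchy-Riemann operator up to terms of finite rank. By the Riemann-Roch theorem \cite[App.~C]{MS1} its index is
\begin{equation}\label{index}
2(3g-3+m-e)+2n(1-g)+2c_1(A)+q-(d+q)=-2e .
\end{equation}
For a path the index is $1-2e$.

By Lemma \ref{cont} the model contains all nearby solutions with $e$ nodes, also for nearby $D$. The space of smooth curves with $e$ nodes and labelled lifts is second countable, so countably many models contain all solutions. If $e=0$, the converse holds too. Nearby zeros are solutions, by Proposition \ref{small}(a) and Corollary \ref{limits}(b) with $c=1$. They are pairwise nonisomorphic by (K2), since an isomorphism preserving $\sigma_{a_0}$ is close to the identity.

\medskip\noindent{\bf Orientations.} For $e=0$ the linearization maps
$$T_\tau T\oplus H^5(u^*TM)\oplus\R^q\longrightarrow H^4(\Lambda^{0,1}\otimes u^*TM)\oplus\R^{d+q}.$$
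It differs by a compact operator from a complex linear Cauchy-Riemann operator extended by zero. Such operators form an affine space. So the complex orientations and the standard orientations of $\R^q$ and $\R^{d+q}$ orient its determinant line \cite[App.~A]{MS1}.

Two models differ by a $\tau$-dependent diffeomorphism of the domain. This acts differentiably on transverse zero sets, because these are the same manifolds when $H^5$ is replaced by $H^8$. It conjugates the linearizations by isomorphisms that are complex linear up to a shear $(\dot\tau,\xi)\mapsto(\dot\tau,\xi+du(V_{\dot\tau}))$, where $V_{\dot\tau}$ is a vector field on the domain. So the orientation does not depend on the model. Adding or forgetting a lift of size greater than $1$ does not change the equation near a solution, and therefore preserves orientations.

\medskip
We call $D$, or a path $D_s$, \emph{regular} if there is no nodal solution and the linearization is onto at every solution. For regular $D$ the space $Y_I$ is a discrete set of signed points. For a regular path with regular ends it is an oriented $1$-manifold, whose boundary is the set of solutions at $s=1$ minus the set at $s=0$.

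\begin{proposition}\label{generic}
For fixed $(t,f)$, the datum $D$ is regular for generic $(\nu,p)$. Two regular data whose constraints are homotopic through constraints are joined by a regular path.
\end{proposition}

\begin{proof}
Let $\sigma$ be a lift. Every smooth $u^*TM$-valued $1$-form $\theta$ on the normalization of $C$ equals $\sigma^*\eta$ for some smooth $\eta$. By a partition of unity this is a local statement, and we may trivialize $TM$. At a smooth point we extend $\theta$ from the submanifold $\cC_b$. At a node, with coordinates as in (K3) and forms $\theta_1,\theta_2$ on the two branches, we take $\eta=\zeta_1^*\theta_1+\zeta_2^*\theta_2$.

Now regard $(\nu,p)$ as further unknowns in a local model. The form $\nu_{a_0}$ occurs in just one term of \eqref{eq}, with a positive coefficient. So varying $\nu_{a_0}$ and $p$ gives a dense subspace of the target. The range of the full linearization contains that of a Fredholm operator, so it is closed, and hence it is everything.

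The projection from the universal zero set to the parameters $(\nu,p)$ is thus a $C^2$ Fredholm map of index $-2e$. By the Sard-Smale theorem \cite[App.~A]{MS1}, generic parameters are regular values in all of the countably many models. For $e>0$ this means that there are no zeros.

For a path, interpolate $(t,\nu,p)$ linearly, use a smooth homotopy $f_s$, and add $s(1-s)(\nu',p')$ with $(\nu',p')$ small and generic. The same argument applies over $0<s<1$, with index $1-2e$. This is still negative for $e>0$.
\end{proof}

\section{Gromov-Witten invariants}

\subsection{The weighted count}

Give a label set $I$ the weight
$$\lambda(I)=\prod_{\text{charts}}\frac{(N-k)!}{N!},$$
where $k$ is the number of labels of the chart that lie in $I$. This is the reciprocal of the number of ways of giving distinct labels to the same lifts. Suppose that some lifts are labelled by $I$ and that further lifts are given, with at most $N$ in all for each chart. Summing over all injective extensions of the labelling to the further lifts, with resulting label sets $I'$, we get
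\begin{equation}\label{weights}
\sum\lambda(I')=\lambda(I).
\end{equation}

For $1<c<2$, let $X_I\subset Y_I$ consist of the solutions whose labelled lifts are exactly the lifts of size less than $c$.

\begin{lemma}\label{closure}
For a datum or a path, $X_I$ has compact closure in $Y_I$.
\end{lemma}

\begin{proof}
By Corollary \ref{limits}, and since $w$ is bounded, a sequence in $X_I$ subconverges to a configuration that satisfies \eqref{con} and has distinct lifts of size at most $c$. A lift of the limit of size at most $1$ continues to lifts of size less than $c$. These are labelled, so it is labelled too. Thus the limit is a solution.
\end{proof}

For regular $D$ the sets $X_I$ are therefore finite, and we define
\begin{equation}\label{count}
\#(D)=\sum_I\lambda(I)\sum_{\xi\in X_I}\sign(\xi)\in\Q .
\end{equation}
This does not depend on $c$. Indeed, raising $c$ replaces a solution by all extensions of its labelling to some lifts of size greater than $1$. These have the same sign, and \eqref{weights} applies by Proposition \ref{small}(c).

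\subsection{Independence of the perturbation and of the charts}

\begin{proposition}\label{cobord}
If $D_0,D_1$ are regular and their constraints are homotopic, then $\#(D_0)=\#(D_1)$.
\end{proposition}

\begin{proof}
Join them by a regular path. By Sard's theorem, choose $c\in(1,2)$ that is a regular value of every function $\Phi(\sigma_a)$ on every $Y_I$ and is not a value on $\partial Y_I$.

Call a solution a \emph{vertex} if its curve has a lift of size exactly $c$. By Lemma \ref{cont} and Corollary \ref{limits}(b), the lifts of size at most $c$ of a solution continue along $Y_I$, and no others appear nearby. An unlabelled lift of size $c$ can be given an unused label $a$, by Proposition \ref{small}(c), and $Y_{I\cup\{a\}}\to Y_I$ is then a local diffeomorphism. So every size that equals $c$ has nonzero derivative along $Y_I$. Hence the vertices form a closed discrete subset of the interior of $Y_I$, and away from them $X_I$ is open and closed.

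By Lemma \ref{closure}, removing the vertices from $X_I$ leaves finitely many oriented circles and arcs. Give these the weight $\lambda(I)$. The signed, weighted number of ends of all the arcs is zero. The ends at $s=0,1$ contribute $\#(D_1)-\#(D_0)$. It remains to cancel the ends at vertices.

Forgetting the lifts of size $c$ sends such an end to a vertex $\xi$ that lies in some $X_{I_0}$. Near $\xi$ the space $Y_{I_0}$ is an oriented interval. On each side of $\xi$, a fixed subset of the lifts of size $c$ drops below $c$. The ends lying over that side correspond exactly to the extensions of the labelling of $\xi$ to this subset. They are oriented like $Y_{I_0}$, and their total weight is $\lambda(I_0)$ by \eqref{weights}. So the contributions of the two sides cancel.
\end{proof}

\begin{proposition}\label{indep}
The number $\#(t_0,\nu,f,p)$, for regular data with $\nu$ small, depends only on $K$, $W$, $J$ and the homotopy class of $f$. Call it $\#(J,f)$. If \eqref{KW} holds for all members of a smooth family $(\omega_t,J_t)_{t\in[0,1]}$ of tame pairs, then $\#(J_t,f)$ is constant.
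\end{proposition}

\begin{proof}
For fixed $\cA$ the first claim is Proposition \ref{cobord}. Let $\cA'$ be another admissible collection. Take a small regular perturbation for $\cA$, and extend it by zero to $\cA\sqcup\cA'$. The lifts to $\cA'$ then do not occur in \eqref{eq}. Forgetting them turns a solution for $\cA\sqcup\cA'$ into a solution for $\cA$ with the same linearization. So the extended perturbation is regular, and by \eqref{weights} the two counts agree. The same holds with $\cA$ and $\cA'$ exchanged.

By Proposition \ref{small}, a collection admissible for $J_{t_0}$ is admissible for all nearby $J_t$. Proposition \ref{cobord} then shows that $\#(J_t,f)$ is locally constant.
\end{proof}

\subsection{Definition and simple properties}

The pair $(P,Q)$ is a finite CW pair. Its stable cohomotopy group is
$$\pi^d_s(P,Q)=\varinjlim_q\,[\Sigma^q(P/Q),S^{d+q}].$$
By Serre's theorem \cite{Se}, pulling back the generator of $H^{d+q}(S^{d+q})$ gives an isomorphism $\pi^d_s(P,Q)\otimes\Q\to H^d(P,Q;\Q)$. We write $[f]$ for the image of $f$.

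Every element of $\pi_s^d(P,Q)$ is represented by a constraint, and every homotopy by a homotopy of constraints. To see this, arrange the value $\infty$ for large $|w|$, and approximate uniformly by a smooth map on the open set where the value is finite.

Suspension replaces $f$ by $(f,\vartheta(w'))$, where $w'$ is a new variable and $\vartheta$ is an increasing diffeomorphism $(-1,1)\to\R$, extended by $\infty$. This does not change $\#(J,f)$. The sum of two classes is represented by placing two constraints over disjoint regions of $\R^q$, and then the counts add. Hence there is a unique linear map
$$\Lambda:H^d(P,Q;\Q)\to\Q\qquad\text{with}\qquad\Lambda([f])=\#(J,f).$$

Let $\kappa,\alpha_1,\dots,\alpha_m$ be as in Theorem \ref{main}, and let $PD$ be rational Poincar\'e duality on the orbifold $\Mbar$. For large $K$, a compactly supported class comes from $H^*(M,M\setminus\Int K;\Q)$. So the product $PD(\kappa)\times\alpha_1\times\dots\times\alpha_m$ defines an element of
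$$\varinjlim_K H^*\big(\Mbar\times M^m,\ \Mbar\times(M\setminus\Int K)^m;\Q\big).$$
If it has degree $d$, we restrict a representative to $(P,Q)$ and set
\begin{equation}\label{def}
\GW^{(\omega,\mu,J)}_{A,g,m}(\kappa;\alpha_1,\dots,\alpha_m)=\Lambda\big(PD(\kappa)\times\alpha_1\times\dots\times\alpha_m\big).
\end{equation}
In other degrees the invariant is defined to be zero.

This does not depend on $K$ and $W$. Let $K\subset K'$ and $W\subset W'$, both pairs satisfying \eqref{KW}. A multiple of our class is represented by a constraint for $(K,W')$. This is also a constraint for $(K',W')$, and it restricts to one for $(K,W)$. A collection admissible for $(K',W')$ is admissible for $(K,W)$. Every solution has a marked point mapped into $K$, so for small $\nu$ it lies in $W$, by Lemmas \ref{compact} and \ref{joint} and \eqref{KW}. The two counts therefore have the same terms.

\begin{proposition}\label{enum}
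Suppose that every pair $(x,w)\in\fM\times\R^q$ satisfying \eqref{con} has smooth domain, and that the linearization of the unperturbed equations is onto there. Then
$$\Lambda([f])=\sum_{(x,w)}\frac{\sign(x,w)}{|\Aut(x)|}.$$
In particular $\Lambda([f])=0$ if there is no such pair.
\end{proposition}

\begin{proof}
The perturbation $\nu=0$ is regular. The labellings of the lifts of $x$ of size less than $c$ have total weight $1$. The group $\Aut(x)$ acts freely on them, and its orbits are the solutions over $(x,w)$ counted in \eqref{count}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

(i) Multilinearity is clear from \eqref{def}. Renumbering the marked points carries charts, constraints and solutions to objects of the same kind, and it preserves weights and signs. So $\Lambda$ is invariant under the symmetric group, acting on both $\Mbar$ and $W^m$. The cross product is graded commutative. Hence exchanging $\alpha_i$ and $\alpha_{i+1}$, and acting on $\kappa$ by the same transposition, multiplies \eqref{def} by $(-1)^{\deg\alpha_i\deg\alpha_{i+1}}$.

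(ii) and (iii). Along a weak deformation, Lemma \ref{confine} gives one $W$ that satisfies \eqref{KW} for all $t$. By Proposition \ref{indep} the invariant is constant. Together with Lemma \ref{path} this proves (ii).

The metric $\mu$ served only to produce $W$, so \eqref{def} depends on $(\omega,J)$ alone. Call two metrics equivalent if each is bounded by a constant multiple of the other. Equivalent metrics have the same set $\cJ(M,\omega,\mu)$, so by (ii) they give the same invariants. Each equivalence class is open in the strong topology, and hence also closed. So it contains the component in $\mathcal{GR}(M)$ of each of its elements. This completes the proof of (iii).

(iv) If $\psi'$ is close to $\psi$ in the strong $C^1$ topology, then $\frac12\psi^*\mu\le\psi'^*\mu\le2\psi^*\mu$. So the equivalence class of $\psi^*\mu$ is a locally constant function of $\psi$. For $\psi\in{\rm Symp}^S_0(M,\omega)$ it is therefore the class of $\mu$. Then $\psi^*J\in\cJ(M,\omega,\psi^*\mu)=\cJ(M,\omega,\mu)$, and (iv) follows from (ii). \qed

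\begin{remark}\label{compare}
In the language of \cite{LiuT,Lu2}, a lift is a point of a local uniformizer lying over the curve. The perturbations used there correspond to taking $N=|\Aut(x_0)|$ and $\nu_a=0$ for all but one label of each chart. A labelling then amounts to a choice of one lift per chart, with weight $\prod|\Aut(x_0)|^{-1}$. So \eqref{count} follows the same rule of counting as \cite{Lu2}, with a particular cut-off function and a larger supply of inhomogeneous terms. This dictionary is not used above. We have not rebuilt the cycle of \cite{Lu2}, and we do not give a formal comparison theorem with it or with the virtual classes of \cite{FO,HS,P}.
\end{remark}

\end{document}
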